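\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aJ}{\mathcal{J}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\teps}{\widetilde{\epsilon}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\uSq}{\underline{\mathrm{Sq}}}
\newcommand{\Adj}{\mathbf{Adj}}
\DeclareMathOperator{\Fact}{Fact}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
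\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{aside}[equation]{Aside}

\begin{document}

\title{Homotopical resolutions via composite adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Riehl associate derived bar and cobar constructions to any deformable adjunction, and in particular to any Quillen adjunction between cofibrantly generated model categories. We give a short proof of their theorem: the derived constructions come from the ordinary ones for a composite of three adjunctions. We also obtain the required replacement monad and comonad, with their simplicial enrichments, from Freyd's initial object theorem in place of the algebraic small object argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An adjunction $F\colon\aC\rightleftarrows\aD\colon G$ resolves the objects of $\aC$ by the powers of $GF$ and those of $\aD$ by the powers of $FG$. When the categories have weak equivalences one wants these resolutions to respect them, and even for a Quillen adjunction they need not. Inserting cofibrant and fibrant replacements $Q$ and $R$ repairs the terms but appears to destroy the maps between them. The main theorem of Blumberg and Riehl \cite{BR} recovers the maps, provided that $Q$ is a comonad and $R$ is a monad. There are then natural transformations $\iota\colon Q\to QGRFQ$ and $\pi\colon RFQGR\to R$ which generate strict cosimplicial and simplicial objects with homotopical terms. Their proof has two parts. The simplicial identities are checked by diagram chases. The existence of $Q$ and $R$ in a cofibrantly generated model category is quoted from Garner's algebraic small object argument \cite{Garner}, whose construction is then modified to accommodate simplicial enrichments.

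We replace both parts by shorter arguments. For the first, split the comonad and the monad into adjunctions and place them on either side of the given one:
\begin{equation}\label{eq:three}
\xymatrix@C=40pt{
\aC_Q \ar@<1ex>[r]^-{U} \ar@{}[r]|-{\perp} &
\aC \ar@<1ex>[l]^-{\tQ} \ar@<1ex>[r]^-{F} \ar@{}[r]|-{\perp} &
\aD \ar@<1ex>[l]^-{G} \ar@<1ex>[r]^-{\tR} \ar@{}[r]|-{\perp} &
\aD_R. \ar@<1ex>[l]^-{V}}
\end{equation}
Adjunctions compose. The maps $\iota$ and $\pi$ are the unit and counit of the composite, evaluated on cofree and free objects, and the derived resolutions are its standard resolutions. No identity remains to be checked. This is the entire proof for deformable adjunctions (Theorem~\ref{thm:main}).

For the second part, we show that every map has an initial factorization through a map with chosen lifts. Quillen's small object argument supplies a solution set, so Freyd's theorem applies. A single pullback then yields a unique lifting property, which says that $Q$ and $R$ arise from adjunctions and that they are cofibrant and fibrant replacements. Garner's successive coequalizers, the proof that they converge, and the theory of free monads \cite{Kelly80} on which that proof rests all drop out. The argument covers both of the size hypotheses allowed in \cite{BR}. It also covers model categories that are cofibrantly generated only in the usual sense.

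Several of the ideas have precedents. Radulescu-Banu \cite{RB} used a cofibrant replacement comonad to construct completions. The device of composing with the left-hand adjunction of \eqref{eq:three} is due to Arone and Ching \cite{AC}, who use it to obtain a strict comonad when no fibrant replacement is needed. The two outer adjunctions are studied in \cite{CR,Nikolaus,BH}. We have not found the two-sided composite in the literature, though it is a small step from \cite{AC}. That a replacement comonad can be derived from initiality and the composition of chosen lifts is an idea of Garner \cite{GarnerHom}. Bourke and Garner \cite{BG} develop it, and use it to simplify the algebraic small object argument in locally presentable categories. Lemma~\ref{lem:lift} is a compact form of that idea. Recording chosen lifts as unique marked fillers recalls Dakin's $T$-complexes \cite{Dakin}, and our chains of images follow Freyd and Kelly \cite{FK}. Other constructions of free chosen lifts can be found in \cite{Nikolaus,Bourke,BBS,Berg}. Some of these are constructive or allow more general generators, whereas we use limits and the axiom of choice freely.

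Section~\ref{sec:htpical} fixes terminology, and section~\ref{sec:replace} constructs $Q$ and $R$. Section~\ref{sec:resol}, whose main proof is independent of section~\ref{sec:replace}, constructs the resolutions. Section~\ref{sec:simplicial} adds the enrichments. Together these sections prove Corollaries 3.1, 4.6 and 6.3 and Theorem 6.1 of \cite{BR}, in the numbering of the arXiv version, citing only textbook facts. Section~\ref{sec:twocat} explains why the resolutions fail to form a strict 2-functor. We do not revisit the applications to spectral sequences and Goodwillie calculus given in \cite{BR}.

\section{Homotopical categories and standard resolutions}\label{sec:htpical}

All categories under discussion, other than functor categories, are locally small, and model categories have all small limits and colimits. A \emph{homotopical category} has a class of weak equivalences that contains the identities and has the 2-of-3 property. A functor is \emph{homotopical} if it preserves this class. A comonad $(Q,q,\delta)$ is \emph{homotopical} if its counit $q$ is a natural weak equivalence. By 2-of-3, the functor $Q$ is then homotopical and $\delta$ is a natural weak equivalence. Homotopical monads $(R,r,\mu)$ are dual.

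\begin{defn}[{\cite[4.1]{BR}}]
Let $Q$ be a homotopical comonad on $\aC$ and $R$ a homotopical monad on $\aD$. An adjunction $F\colon\aC\rightleftarrows\aD\colon G$ is \emph{deformable} if $F$ preserves weak equivalences between objects of the form $QX$ and $G$ preserves weak equivalences between objects of the form $RY$.
\end{defn}

\subsection*{The standard resolutions}

Any adjunction $F\dashv G$, with unit $\eta$ and counit $\epsilon$, has four classical \emph{standard resolutions}; see \cite[VII.6]{MacLane} and \cite{SS}. The functors $(GF)^{n+1}$, for $n\geq-1$, form a coaugmented cosimplicial object with
\[
d^i=(GF)^i\eta(GF)^{n+1-i},\qquad s^i=(GF)^iG\epsilon F(GF)^{n-1-i}.
\]
The functors $(FG)^{n+1}$ form an augmented simplicial object with
\[
d_i=(FG)^i\epsilon(FG)^{n-i},\qquad s_i=(FG)^iF\eta G(FG)^{n-i}.
\]
The resulting augmented simplicial objects $(FG)^{n+1}F$ and $G(FG)^{n+1}$ have contracting homotopies, given by the extra degeneracies $(FG)^{n+1}F\eta$ and $\eta G(FG)^{n+1}$. Each of the identities involved is a triangle identity or an instance of naturality.

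\section{Initial factorizations}\label{sec:replace}

The following size condition is all that we need.

\begin{defn}
A set $\aK$ of arrows in a complete and cocomplete category $\aC$ is \emph{admissible} if there is an infinite regular cardinal $\kappa$ for which one of the following holds.
\begin{itemize}
\item[(S)] Any map from the domain of an arrow in $\aK$ to the colimit of a continuous $\kappa$-sequence of relative $\aK$-cell complexes factors through some stage.
\item[(B)] $\aC$ has a well-copowered orthogonal factorization system $(\aE,\aM)$, and any map from the domain of an arrow in $\aK$ to the union of a $\kappa$-indexed chain of $\aM$-subobjects of an object factors through some stage. Here the union is the $\aM$-image of the colimit.
\end{itemize}
\end{defn}

Condition (S) holds for the generators of any cofibrantly generated model category in the sense of \cite[2.1.17]{Hovey}. In \cite{BR} it is assumed either that $(*)$ every object is presentable or that $(\dagger)$ every object is bounded with respect to a well-copowered orthogonal factorization system. Under $(*)$ every set of arrows satisfies (S), and under $(\dagger)$ every set satisfies (B). The goal of this section is the following.

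\begin{thm}\label{thm:replace}
Let $\aC$ be a model category.
\begin{enumerate}
\item If $\aC$ has an admissible set $\aI$ of generating cofibrations, then it has a comonad $(Q,q,\delta)$ such that each $QX$ is cofibrant and each $q_X$ is a trivial fibration.
\item If $\aC$ has an admissible set $\aJ$ of trivial cofibrations such that an object is fibrant exactly when it lifts against $\aJ$, then it has a monad $(R,r,\mu)$ such that each $RX$ is fibrant and each $r_X$ is a trivial cofibration.
\end{enumerate}
In particular, $Q$ and $R$ are homotopical.
\end{thm}

\subsection*{Marked objects}

Fix an admissible set $\aK$. A \emph{marking} of an object $E$ specifies, for each $k\colon A\to B$ in $\aK$, a set of maps $B\to E$, called \emph{cells}. A map between marked objects is \emph{cellular} if, for each $k$, it carries cells to cells. A map $p\colon E\to Y$ with marked domain is an \emph{algebraic fibration} if each commutative square from an arrow $k\in\aK$ to $p$ is solved by exactly one cell. Since a diagonal determines its square, this amounts to a choice of one diagonal for each square. Thus a map can be made an algebraic fibration if and only if it has the right lifting property against $\aK$.

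For $f\colon X\to Y$, let $\Fact(f)$ be the category of factorizations $X\to E\to Y$ of $f$ whose second map is an algebraic fibration. Its morphisms are the cellular maps under $X$ and over $Y$.

\begin{prop}\label{prop:initial}
The category $\Fact(f)$ has an initial object.
\end{prop}

\begin{proof}
By Freyd's theorem \cite[V.6, Theorem 1]{MacLane}, a locally small complete category has an initial object if it has a \emph{solution set}: a set of objects such that every object receives a map from one of them.

To form the limit of a diagram in $\Fact(f)$, take its limit $L$ in $\aC/Y$, and call a map $B\to L$ a cell if all of its projections are cells. A square from $k$ to $L\to Y$ is solved by a unique cell in each term of the diagram. By uniqueness these cells are compatible, so they form the unique cell of $L$ that solves the square. A map into $L$ is cellular exactly when its projections are. Hence $\Fact(f)$ is complete.

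Now let $X\to E\xrightarrow{p}Y$ be an object of $\Fact(f)$. We build a chain $(W_\alpha)_{\alpha\leq\kappa}$ under $X$ and over $E$, defining at each stage an object $W'_\alpha$ and then $W_\alpha$. Put $W'_0=X$, and at a limit ordinal let $W'_\alpha$ be the colimit of the earlier $W_\beta$. Form $W'_{\alpha+1}$ by attaching to $W_\alpha$ a copy of $B$ for each square from some $k\colon A\to B$ in $\aK$ to $W_\alpha\to Y$. Map that copy to $E$ by the cell that solves the induced square to $p$. In case (S) put $W_\alpha=W'_\alpha$, and in case (B) let $W_\alpha$ be the $\aM$-image of $W'_\alpha\to E$.

Write $W=W_\kappa$. By admissibility, any square from $k$ to $W\to Y$ comes from some $W_\alpha$ with $\alpha<\kappa$. It therefore has a diagonal $B\to W_{\alpha+1}\to W$ whose composite with $W\to E$ is a cell. Mark one such diagonal for each square. Then $W$ is an object of $\Fact(f)$ and $W\to E$ is a morphism.

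As an object under $X$ and over $Y$, each $W'_\alpha$ is determined by the earlier stages without reference to $E$. In case (B) it has, up to isomorphism, only a set of $\aE$-quotients, each with a set of maps to $Y$. By induction, $W$ ranges over a set of isomorphism classes as $E$ varies, and each $W$ has only a set of markings. This is the required solution set.
\end{proof}

\begin{lem}\label{lem:lift}
Let $X\xrightarrow{\ell}N\xrightarrow{m}Y$ be initial in $\Fact(f)$, and let $p$ be an algebraic fibration. Then any commutative square
\[
\xymatrix{X\ar[r]^{a}\ar[d]_{\ell} & E\ar[d]^{p}\\ N\ar[r]_{b}\ar@{-->}[ur]^{h} & Z}
\]
has a unique cellular diagonal $h$.
\end{lem}

\begin{proof}
Let $P=N\times_Z E$, and call a map $B\to P$ a cell if both of its components are cells. The composite $P\to N\to Y$ is an algebraic fibration: a square from $k$ to it is solved by a unique cell $c$ in $N$, and then by a unique cell in $E$ lying over $bc$. So $(\ell,a)\colon X\to P$ makes $P$ an object of $\Fact(f)$. The first component of any morphism $N\to P$ is an endomorphism of the initial object, hence the identity. Thus the morphisms $N\to P$ are precisely the pairs $(1,h)$ with $h$ a cellular diagonal. There is exactly one such morphism.
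\end{proof}

\subsection*{The replacement monad and comonad}

\begin{proof}[Proof of Theorem~\ref{thm:replace}]
(i) Take $\aK=\aI$, and let $\emptyset\to QX\xrightarrow{q}X$ be the initial factorization. The map $q$ lifts against $\aI$, so it is a trivial fibration. Any trivial fibration can be made an algebraic fibration, so $QX$ is cofibrant by Lemma~\ref{lem:lift}. Consider the category of the marked objects $QX$ and cellular maps. By the lemma, every map $QX\to Z$ is the composite of a unique cellular map $QX\to QZ$ with $q_Z$. This says that the forgetful functor to $\aC$ has a right adjoint $Z\mapsto QZ$ with counit $q$ \cite[IV.1, Theorem 2]{MacLane}. The comonad of this adjunction is the one we want.

(ii) Take $\aK=\aJ$, and let $X\xrightarrow{r}RX\to *$ be the initial factorization. The object $RX$ lifts against $\aJ$, so it is fibrant. Any fibration can be made an algebraic fibration, so $r$ is a trivial cofibration by Lemma~\ref{lem:lift}. By initiality, every map $X\to RZ$ extends along $r_X$ to a unique cellular map $RX\to RZ$. So the forgetful functor from the category of the marked objects $RZ$ and cellular maps has a left adjoint $X\mapsto RX$ with unit $r$. This adjunction provides the monad.
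\end{proof}

\begin{aside}
The same reasoning gives Garner's monad and comonad on the arrow category. Write $f=m_f\ell_f$ for the initial factorization. By Lemma~\ref{lem:lift}, a square $f\to m_g$ factors through $(\ell_f,1)\colon f\to m_f$ by a unique square with cellular top. Likewise, a square $\ell_f\to g$ factors through $(1,m_g)\colon\ell_g\to g$ by a unique square with cellular bottom. These universal properties define two adjunctions, whose monad and comonad are the right and left factors.
\end{aside}

\section{Homotopical resolutions}\label{sec:resol}

Given a deformable adjunction, define
\begin{gather*}
\iota\colon Q\xrightarrow{\ \delta\ }QQ\xrightarrow{Q\eta Q}QGFQ\xrightarrow{QGrFQ}QGRFQ,\\
\pi\colon RFQGR\xrightarrow{RFqGR}RFGR\xrightarrow{R\epsilon R}RR\xrightarrow{\ \mu\ }R.
\end{gather*}
For a word in the letters $F,G,Q,R$, write $\iota_i$ for $\iota$ applied to the $i$th occurrence of $Q$, and $\pi_i$ for $\pi$ applied to the $i$th occurrence of $RFQGR$. We count from the left, starting at $0$, and consecutive occurrences of $RFQGR$ share an $R$.

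\begin{thm}[Blumberg--Riehl]\label{thm:main}
Let $F\colon\aC\rightleftarrows\aD\colon G$ be a deformable adjunction, and let $n$ range over the integers $\geq-1$.
\begin{enumerate}
\item The functors $(QGRF)^{n+1}Q$ form a coaugmented cosimplicial object in $\aC^{\aC}$, with $d^i=\iota_i$ and $s^i=\pi_i$.
\item The functors $(RFQG)^{n+1}R$ form an augmented simplicial object in $\aD^{\aD}$, with $d_i=\pi_i$ and $s_i=\iota_i$.
\item The resulting augmented simplicial objects $(RFQG)^{n+1}RFQ$ in $\aD^{\aC}$ and $QG(RFQG)^{n+1}R$ in $\aC^{\aD}$ have contracting homotopies, given by applying $\iota$ to the last and to the first $Q$ respectively.
\end{enumerate}
All of these functors are homotopical.
\end{thm}

\begin{proof}
Choose adjunctions $U\dashv\tQ$ and $\tR\dashv V$ inducing $Q$ and $R$, as in \eqref{eq:three}. For instance, let $\aC_Q$ be the category of cofree $Q$-coalgebras and $\aD_R$ the category of free $R$-algebras. Writing $\gamma$ for the unit of the first adjunction and $\nu$ for the counit of the second, we have
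\[
U\tQ=Q,\qquad U\gamma\tQ=\delta,\qquad V\tR=R,\qquad V\nu\tR=\mu.
\]
The composite $\tF=\tR FU$ is left adjoint to $\tG=\tQ GV$ \cite[IV.8]{MacLane}, with unit and counit
\[
\teta=\tQ GrFU\cdot\tQ\eta U\cdot\gamma,\qquad
\teps=\nu\cdot\tR\epsilon V\cdot\tR FqGV.
\]
Hence $U\teta\tQ=\iota$ and $V\teps\tR=\pi$. Take the four standard resolutions of $\tF\dashv\tG$, and compose each with $U$ or $V$ on the left and $\tQ$ or $\tR$ on the right. The results are
\[
U(\tG\tF)^{n+1}\tQ,\qquad V(\tF\tG)^{n+1}\tR,\qquad V(\tF\tG)^{n+1}\tF\tQ,\qquad U\tG(\tF\tG)^{n+1}\tR.
\]
On substituting for $\tF$ and $\tG$, these become the functors in the statement. In their structure maps, every $\teta$ stands between a $U$ and a $\tQ$, and so becomes $\iota$. Every $\teps$ stands between a $V$ and an $\tR$, and so becomes $\pi$. This proves (i)--(iii). Finally, each term is a composite of the homotopical functors $Q$, $R$, $FQ$ and $GR$.
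\end{proof}

\begin{cor}\label{cor:quillen}
Let $F\colon\aC\rightleftarrows\aD\colon G$ be a Quillen adjunction between cofibrantly generated model categories. More generally, it suffices that $\aC$ satisfy the hypothesis of Theorem~\ref{thm:replace}(i) and $\aD$ that of Theorem~\ref{thm:replace}(ii). Then the resolutions of Theorem~\ref{thm:main} exist, and their terms preserve fibrant-cofibrant objects.
\end{cor}

\begin{proof}
By Ken Brown's lemma \cite[1.1.12]{Hovey}, $F$ preserves weak equivalences between cofibrant objects and $G$ preserves those between fibrant objects. So the adjunction is deformable with respect to the replacements of Theorem~\ref{thm:replace}. Since $q$ is a fibration, $Q$ takes fibrant objects to fibrant-cofibrant ones, and so all values of $QGR$ are fibrant-cofibrant. The dual statements hold for $R$ and $RFQ$.
\end{proof}

In particular, a weak equivalence induces levelwise weak equivalences of resolutions. The derived completion and cocompletion, namely the homotopy limit of the cosimplicial object in (i) and the homotopy colimit of the simplicial object in (ii), are therefore homotopy invariant.

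\section{Simplicial enrichments}\label{sec:simplicial}

Let $\aC$ be a simplicial model category with hom-spaces $\uC(X,Y)$. For $k\colon A\to B$ and $n\geq0$, write
\[
k_n\colon(\Delta^n\otimes A)\cup_{\partial\Delta^n\otimes A}(\partial\Delta^n\otimes B)\longrightarrow\Delta^n\otimes B
\]
for the pushout-product, and put $\aK^\Delta=\{k_n\mid k\in\aK,\ n\geq0\}$.

\begin{thm}\label{thm:enriched}
Let $\aI$ and $\aJ$ be as in Theorem~\ref{thm:replace}, and suppose that $\aI^\Delta$ and $\aJ^\Delta$ are admissible, as is automatic under $(*)$ or $(\dagger)$. Then the comonad and monad of that theorem can be chosen to be induced by simplicial adjunctions. In particular, they are simplicially enriched.
\end{thm}

\begin{proof}
Let $\aK$ be $\aI$ or $\aJ$. A marking of $E$ now consists of simplicial subsets $M_k(E)\subseteq\uC(B,E)$, and cellular maps are those that preserve these subsets. Call $p\colon E\to Y$ an algebraic fibration if each of the maps
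\[
M_k(E)\longrightarrow\uSq(k,p)=\uC(A,E)\times_{\uC(A,Y)}\uC(B,Y)
\]
is an isomorphism. Looking at vertices, we see that an algebraic fibration lifts against $\aK$. Conversely, let $p$ be a trivial fibration if $\aK=\aI$, or a fibration if $\aK=\aJ$. By SM7, $\uC(B,E)\to\uSq(k,p)$ is a trivial Kan fibration, and so has a section. Marking the images of such sections makes $p$ an algebraic fibration. The proofs of the completeness of $\Fact(f)$ and of Lemma~\ref{lem:lift} apply in each simplicial degree, since the markings they define are closed under simplicial operators. It remains to find a solution set and to enrich the adjunctions.

For the solution set, let $X\to E\xrightarrow{p}Y$ be an object of $\Fact(f)$. Given $W\to E$, call a square from $k_n$ to $W\to Y$ \emph{good} if the induced map $\partial\Delta^n\to\uC(B,E)$ lands in $M_k(E)$. A good square determines an $n$-simplex of $\uSq(k,p)$, and hence an $n$-simplex $c$ of $M_k(E)$. Because $M_k(E)\to\uSq(k,p)$ is injective, the boundary of $c$ is the given map on $\partial\Delta^n$. So $c$ solves the induced square from $k_n$ to $p$. Now build the chain of Proposition~\ref{prop:initial} using $\aK^\Delta$, attaching a copy of $\Delta^n\otimes B$ only for each good square and mapping it to $E$ by $c$. A square is good at one stage if and only if it is good at later stages. So at the last stage $W$, every good square has a diagonal lying over $M_k(E)$. If $D_k\subseteq\uC(B,W)$ denotes the preimage of $M_k(E)$, this says precisely that
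\[
D_k\longrightarrow\uSq(k,W\to Y)
\]
is a trivial Kan fibration. Mark $W$ by the images of sections of these maps. Then $W\to E$ is a morphism of $\Fact(f)$. There is still only a set of possibilities for $W$, because each stage involves just the further choice of a subset of a set of squares. Thus initial factorizations exist, and the proof of Theorem~\ref{thm:replace} applies.

For marked objects $N$ and $E$, let $\uC^+(N,E)$ be the largest simplicial subset of $\uC(N,E)$ whose composites with $M_k(N)$ lie in $M_k(E)$ for every $k$. These subsets contain the identities and are closed under composition. The $n$-simplices of $\uC^+(N,E)$ are the cellular maps $N\to E^{\Delta^n}$, where the cotensor is marked by $M_k(E)^{\Delta^n}$. If $p$ is an algebraic fibration then so is $p^{\Delta^n}$, since $\uSq(k,p^{\Delta^n})\cong\uSq(k,p)^{\Delta^n}$. Applying Lemma~\ref{lem:lift} to $(QZ)^{\Delta^n}\to Z^{\Delta^n}$ and to $(RZ)^{\Delta^n}\to *$ therefore shows that
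\[
q_*\colon\uC^+(QX,QZ)\to\uC(QX,Z)\quad\text{and}\quad r^*\colon\uC^+(RX,RZ)\to\uC(X,RZ)
\]
are isomorphisms of simplicial sets. These are the enriched universal properties that make the two adjunctions simplicial \cite[\S1.11]{KellyBook}.
\end{proof}

\begin{cor}
For a simplicial Quillen adjunction between simplicial model categories as in Theorem~\ref{thm:enriched}, the resolutions of Corollary~\ref{cor:quillen} can be chosen to consist of simplicial functors and simplicial natural transformations.
\end{cor}

\begin{proof}
Use the adjunctions of Theorem~\ref{thm:enriched} in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The 2-categorical structure}\label{sec:twocat}

The four standard resolutions of an adjunction form a strict 2-functor on the free adjunction $\Adj$ \cite{SS}. Blumberg and Riehl observe that the derived resolutions are instead lax at one object of $\Adj$ and oplax at the other \cite[\S8]{BR}. The composite adjunction accounts for this. Let $\aC_Q$ and $\aD_R$ be the categories of cofree coalgebras and free algebras, with the weak equivalences created by $U$ and $V$.

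\begin{prop}
The adjoint functors $\tF$ and $\tG$ are homotopical, and so define a strict 2-functor from $\Adj$ to the 2-category of homotopical categories, homotopical functors and natural transformations. Moreover, $U$ and $V$ induce equivalences of homotopy categories.
\end{prop}

\begin{proof}
We have $V\tF=RFU$, and $U$ takes values in the image of $Q$, so $\tF$ is homotopical. The functors $U$ and $\tQ$ are homotopical, and the counit $q$ and unit $\gamma$ of their adjunction are natural weak equivalences, the latter because $U\gamma\tQ=\delta$. The remaining claims are dual.
\end{proof}

Strictness is lost only in returning to $\aC$ and $\aD$. Composing two of the derived functors at $\aC$ inserts a factor $\tQ U$, which is compared with the identity by $\gamma\colon1\to\tQ U$. Composing at $\aD$ inserts $\tR V$, and the comparison $\nu\colon\tR V\to1$ points the other way. These two comparisons give the constraints $\delta$ and $\mu$ found in \cite{BR}.

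\begin{rem}
Put $T=GRFQ$. A homotopy $T$-algebra in the sense of \cite[4.9]{BR} is a map $h\colon TX\to X$ with $Qh\cdot\iota=1$ and $h\cdot G\pi=h\cdot Th$. Since $U$ is faithful, these equations make $\tQ h\colon\tG\tF\tQ X\to\tQ X$ an ordinary algebra for the monad $\tG\tF$. The bar resolution of $h$ is thus also obtained from a standard one.
\end{rem}

\end{document}
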